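\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CG}{{\mathcal C}G}
\newcommand{\KG}{{\mathcal K}G}
\newcommand{\Sur}{\mathbf{S}}
\newcommand{\Mod}{\overline{\mathcal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bordered Riemann surfaces, convex polytopes and Farkas' lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devadoss, Heath and Vipismakul determined which compactified moduli spaces of marked bordered Riemann surfaces are stratified like convex polytopes. We give a short proof of their classification. The associahedra, cyclohedra and halohedra all come from one system of inequalities, whose faces are found by a single application of Farkas' lemma. No earlier construction of these polytopes is assumed.
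\end{abstract}

\maketitle

\baselineskip=15pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview}

A Riemann surface with boundary degenerates by contracting disjoint arcs and loops, and the patterns of contraction stratify Liu's compactified moduli space \cite{liu}. Devadoss, Heath and Vipismakul \cite{dhv} found all the cases in which the strata form the face poset of a convex polytope: four small associahedra, and three infinite families consisting of associahedra, cyclohedra and halohedra. This paper gives a short proof of their classification. The substantial part is the existence of the polytopes. For halohedra, the argument in \cite{dhv} passes through truncated cubes, the \emph{graph cubeahedra}, and rests on the theorem of Carr and Devadoss \cite{cd} on graph associahedra.

Several methods are now available for polytopes of this kind, whose faces are indexed by \emph{tubings} of a graph. One follows the faces through a sequence of truncations or stellar subdivisions \cite{alm, cd, dao, mpp}. Another computes the faces of a Minkowski sum, as Postnikov \cite{pos} does for graph associahedra and Dao et al.\ \cite{dao} do for graph cubeahedra. A third uses exponentially growing constants and constructs a vertex for every maximal tubing \cite{dev, dp, mar}. A fourth, Zelevinsky's \cite{zel}, builds a complete fan and checks convexity across its walls; the corresponding fan for cubeahedra appears in Manneville and Pilaud \cite{mp}. The halohedron has also been realized in the study of scattering amplitudes \cite{sal}.

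Our observation is that the easiest step of the third method and the easiest step of the fourth already make a complete proof. The first says that the inequalities tight at a point form a tubing (Lemma~\ref{l:tight}; compare \cite{dp, mar}). The second says that a tubing can be read off from a positive combination of its normal vectors (Lemma~\ref{l:read}; this is the level set argument of \cite[Theorem 5.1]{zel}). Farkas' lemma then forces every tubing to be a face. There is no induction, no vertex is computed, and nothing needs to be known about maximal tubings or their flips. This shortcut is our main contribution. We also replace the pictures for the four small cases by one labeling of a hexagon. The translation from curves to tubes is that of \cite{dhv}, and our exclusion of the remaining surfaces carries out a remark made there.

Sections~\ref{s:defns} and~\ref{s:moduli} fix the surfaces, curves and strata. Section~\ref{s:convex} states the classification and proves all of it except for the infinite families, which are treated in Section~\ref{s:cubes}. Besides the description of the strata, in terms of which the classification is stated, we use only elementary facts about surfaces and polytopes and Farkas' lemma.

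%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions} \label{s:defns}
\subsection{}

We keep the notation of \cite{dhv}. Let $\Sur$ be a compact connected Riemann surface of genus $g$, with boundary circles $B_1, \ldots, B_h$ and $n$ labeled interior points, called \emph{punctures}. The circle $B_i$ carries $m_i$ labeled \emph{marked points} in a fixed cyclic order, and $\mathbf m = \la m_1, \ldots, m_h \ra$. A \emph{hole} is a boundary circle or a puncture. Every surface is assumed \emph{stable}, meaning that it has finitely many automorphisms.

\subsection{}

An \emph{arc} is an embedded path meeting the boundary exactly in its two ends, and a \emph{loop} is an embedded circle in the interior. Both avoid the punctures and marked points, and both are taken up to isotopy, so the ends of an arc may slide between marked points. An arc is \emph{trivial} if it cuts off a disk with no puncture and at most one marked point. A loop is \emph{trivial} if it bounds a disk with at most one puncture.

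\begin{defn}
A \emph{curve} is a nontrivial arc or loop. A nontrivial loop is a \emph{$1$-loop} if it is parallel to an unmarked boundary circle, and a \emph{$2$-loop} otherwise. The \emph{weight} of a $2$-loop is two, and that of any other curve is one. Two curves are \emph{compatible} if they can be drawn disjointly, and a \emph{collection} is a set of pairwise compatible curves.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The moduli space} \label{s:moduli}

The compactified moduli space $\Mod_{(g,h)(n,\mathbf m)}$ is constructed in \cite[Section 4]{liu}. Its dimension is
\[ d = 6g + 3h - 6 + 2n + m_1 + \cdots + m_h , \]
and it is stratified by topological type, as follows. Contracting the curves of a collection $U$ gives a stratum, whose codimension is the total weight of $U$. Two collections give the same stratum exactly when they are \emph{equivalent}, that is, related by an orientation-preserving homeomorphism of $\Sur$ that preserves each hole and each marked point. The stratum of $U$ lies in the closure of that of $U'$ exactly when $U$ contains a collection equivalent to $U'$. This orders the strata.

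\begin{defn}
The moduli space is \emph{polytopal} if its poset of strata is isomorphic, preserving dimension, to the poset of nonempty faces of a convex polytope. As in \cite{dhv}, we then say that the space \emph{is} that polytope.
\end{defn}

The classification is the same if dimensions are ignored; see the remark closing Section~\ref{s:convex}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convex Polytopes} \label{s:convex}
\subsection{}

Three kinds of polytopes occur.

\begin{defn}
The faces of the \emph{associahedron} $K_{m-1}$ correspond to the sets of noncrossing diagonals of an $m$-gon, ordered by reverse inclusion. Those of the \emph{cyclohedron} $W_m$ correspond to the centrally symmetric such sets in a $2m$-gon. The \emph{halohedron} $H_m$ is the graph cubeahedron (Section~\ref{s:cubes}) of a cycle with $m$ nodes.
\end{defn}

The classification of \cite{dhv} consists of Proposition~\ref{p:four} and Theorems~\ref{t:yes} and~\ref{t:no}. The existence of $K_{m-1}$ and $W_m$ is part of what is proved in Theorem~\ref{t:yes}.

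\begin{prop} \label{p:four}
For $h = 0,1,2,3$, the space $\Mod_{(0,h)(3-h,0)}$ is the associahedron $K_{h+2}$.
\end{prop}

\begin{proof}
Number the holes $1,2,3$, and let $i,j,k$ denote these numbers in any order. On a sphere with three holes and no marked points, every nontrivial loop is parallel to a boundary circle, and a nontrivial arc is determined by the circles holding its ends \cite[Expos\'e 2]{flp}. In particular, equivalent collections are equal. Write $b_i$ for the loop around $B_i$, and $a_{ii}$ and $a_{jk}$ for the arcs.

Suppose $h = 3$. Label the vertices of a hexagon $1, 3', 2, 1', 3, 2'$ in cyclic order, and match the nine curves with the nine diagonals:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|}
\hline
\text{curve} & \text{diagonal} & \text{incompatible curves} \\ \hline\hline
b_i & j'k' & a_{ii},\ a_{ij},\ a_{ik} \\
a_{jk} & jk & a_{ii},\ b_j,\ b_k \\
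a_{ii} & ii' & a_{jj},\ a_{kk},\ a_{jk},\ b_i \\ \hline
\end{array}
\]
The last column holds because $b_i$ meets every nontrivial arc ending on $B_i$, while $a_{ii}$ cuts $\Sur$ into two annuli, neither of which contains $a_{jj}$, $a_{kk}$ or $a_{jk}$; all other pairs can be drawn disjointly. The same column lists the crossings of diagonals, since $j'k'$ crosses just the diagonals at $i$, and $jk$ just those at $i'$, and any two long diagonals cross.

Turning $B_i$ into a puncture removes $b_i$ and the arcs ending on $B_i$. Deleting the vertex $i$ has the same effect, as $j'k'$ becomes a side. So in every case the curves, all of weight one, are the diagonals of an $(h+3)$-gon, and $d = h = \dim K_{h+2}$.
\end{proof}

\begin{thm} \label{t:yes}
There are three infinite families of polytopal spaces.
\begin{enumerate}
\item The disk: $\Mod_{(0,1)(0,m)}$ is the associahedron $K_{m-1}$, for $m \geq 3$.
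\item The punctured disk: $\Mod_{(0,1)(1,m)}$ is the cyclohedron $W_m$, for $m \geq 1$.
\item The annulus with one unmarked circle: $\Mod_{(0,2)(0,\la m,0 \ra)}$ is the halohedron $H_m$, for $m \geq 1$.
\end{enumerate}
\end{thm}

\noindent The proof is in Section~\ref{s:cubes}.

\subsection{}

The converse comes from the $2$-loops, as remarked in \cite[Section 4]{dhv}.

\begin{thm} \label{t:no}
Up to renumbering the boundary circles, every polytopal moduli space is listed in Proposition~\ref{p:four} or Theorem~\ref{t:yes}.
\end{thm}

\begin{proof}
A single $2$-loop gives a stratum of codimension two with only the open stratum above it, whereas every proper face of a polytope lies in a facet. So $\Sur$ has no $2$-loop.

If some circle is marked, the loop parallel to it is therefore trivial or parallel to an unmarked circle, and $\Sur$ is one of the surfaces of Theorem~\ref{t:yes}. Suppose no circle is marked. A nonseparating loop would be a $2$-loop, as would a loop with at least two holes on each side. Hence $g = 0$ and $h + n \leq 3$, and stability gives $h + n = 3$.
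\end{proof}

\begin{rem}
An isomorphism with the face poset of a polytope $Q$ excludes $2$-loops even if it is not assumed to preserve dimension. Indeed, lengths of chains show that the face of a collection $U$ has codimension $|U|$.

Let $h > 0$. Contracting a maximal collection of arcs leaves stable bordered pieces without nontrivial arcs, that is, disks with three marked points and punctured disks with one. These are rigid, so the collection has $d$ members and $\dim Q = d$. Every curve then belongs to a collection with $d$ members and weight at most $d$, and so has weight one.

Let $h = 0$, and suppose there is a $2$-loop. Cut $\Sur$ into pairs of pants and one further piece, a one-holed torus if $g > 0$ and a four-holed sphere if $g = 0$. In the first case exactly one stratum lies strictly below this one, since all nonseparating loops on the torus are equivalent. In the second case exactly three do, one for each pairing of the four holes. But no polytope has exactly one or three nonempty proper faces.
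\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tubings and Truncated Cubes} \label{s:cubes}
\subsection{}

Only paths and cycles are needed, but the argument is the same for any finite connected graph $G$, with node set $V$. The following notions come from \cite{dhv}.

\begin{defn}
A \emph{round tube} is a nonempty subset of $V$ that induces a connected subgraph; it is \emph{proper} if it is not $V$. Each node $i$ also has a \emph{square tube} $\square_i$. Two round tubes are \emph{compatible} if one contains the other or their union is disconnected. The tube $\square_i$ is compatible with all square tubes and with the round tubes not containing $i$. A (design) \emph{tubing} is a set of pairwise compatible tubes.
\end{defn}

Give each round tube $t$ a depth $c_t \in [0,1)$ so that
\begin{equation} \label{e:depth}
c_t = 0 \ \text{ if } |t| = 1, \qquad\qquad c_u > 2c_t \ \text{ if } t \subsetneq u .
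\end{equation}
One choice is $c_t = (2^{|t|-1} - 1)/2^{|V|}$. Writing $x(t) = \sum_{i \in t} x_i$, define $P \subset \R^V$ by one inequality for each tube:
\begin{equation} \label{e:P}
x(t) \geq c_t \ \text{ for a round tube } t, \qquad\qquad x_i \leq 1 \ \text{ for the square tube } \square_i .
\end{equation}
Then $P$ lies in $[0,1]^V$ and contains $(1, \ldots, 1)$. A tube is \emph{tight} at $x$ if its inequality is an equality there. Let $v_t$ be the inward normal of a tube $t$, namely $\sum_{i \in t} e_i$ if $t$ is round and $-e_i$ if $t = \square_i$.

The \emph{graph cubeahedron} $\CG$ is defined in \cite{dhv} by truncating the faces $x(t) = 0$ of the cube $[0,1]^V$, larger round tubes first; truncating a facet changes nothing. Each cut $x(t) \geq c_t$ may be as shallow as we please, in particular less than half as deep as all earlier cuts. Thus $\CG$ is one of the polytopes $P$.

\begin{lem} \label{l:tight}
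The tubes tight at a point $x$ of $P$ form a tubing.
\end{lem}

\begin{proof}
If $t$ and $u$ are incompatible round tubes, then $t \cup u$ is a round tube strictly containing both. They cannot both be tight, because
\[ x(t) + x(u) \ \geq \ x(t \cup u) \ \geq \ c_{t \cup u} \ > \ c_t + c_u . \]
If $\square_i$ is tight and $i \in t$, then $x(t) \geq x_i = 1 > c_t$, so $t$ is not tight.
\end{proof}

\begin{lem} \label{l:read}
If $U$ is a tubing and $w = \sum_{t \in U} \lambda_t v_t$ with all $\lambda_t > 0$, then $w$ determines $U$.
\end{lem}

\begin{proof}
The square tubes of $U$ sit at the nodes where $w_i < 0$. We claim that its round tubes are the connected components of the sets $L_s = \{ i : w_i \geq s \}$, for $s > 0$. Define the \emph{height} of a round tube $t \in U$ as the sum of $\lambda_u$ over the round tubes $u \supseteq t$ of $U$. The round tubes of $U$ through a node form a chain, so $L_s$ is the union of the tubes of height at least $s$. The maximal ones among these are disjoint and joined by no edge, so they are the components of $L_s$. Each $t$ is maximal when $s$ is its own height.
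\end{proof}

\begin{exmp}
On the cycle with nodes $1, \ldots, 5$, the vector $w = (2,1,3,-1,0)$ has $L_1 = \{1,2,3\}$, $L_2 = \{1,3\}$ and $L_3 = \{3\}$. Its tubing consists of $\{1,2,3\}$, $\{1\}$, $\{3\}$ and $\square_4$.
\end{exmp}

We use Farkas' lemma in this form \cite[Chapter 7]{sch}: \emph{if $\la w, \cdot \ra$ attains its minimum over a polyhedron at $x$, then $w$ is a nonnegative combination of the inward normals of the defining inequalities tight at $x$.}

\begin{thm} \label{t:faces}
For a nonempty face $F$ of $P$, let $T(F)$ be the set of tubes tight on all of $F$. Then $T$ is an isomorphism from the face poset of $P$ onto the tubings of $G$, ordered by reverse inclusion. Moreover, $\dim F = |V| - |T(F)|$.
\end{thm}

\begin{proof}
A face is cut out by the inequalities tight on it, so $F \subseteq F'$ if and only if $T(F) \supseteq T(F')$. Each $T(F)$ is a tubing by Lemma~\ref{l:tight}.

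Given a tubing $U$, put $w = \sum_{t \in U} v_t$, and let $F$ be the face of $P$ on which $w$ is minimized. For small $\varepsilon > 0$, the functional
\[ w' \ = \ w - \varepsilon \sum_{t \in T(F)} v_t \]
is still minimized on $F$, being constant on $F$ and larger at the finitely many vertices outside $F$. By Farkas' lemma at a relative interior point of $F$, it is a nonnegative combination of the $v_t$ with $t \in T(F)$. So $w$ is a \emph{positive} combination of these same vectors,\footnote{This is the strict complementary slackness of linear programming \cite{gt}.} and Lemma~\ref{l:read} gives $T(F) = U$.

The empty tubing corresponds to $P$ itself, so $\dim P = |V|$. The faces containing $F$ correspond to the subsets of $T(F)$, so $F$ has codimension $|T(F)|$.
\end{proof}

The tubes compatible with $V$ are exactly the round ones. The facet of $V$ is therefore the graph associahedron of \cite{cd}:

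\begin{cor} \label{c:facet}
The faces of the facet $\KG = \{ x \in P : x(V) = c_V \}$ correspond to the tubings $U$ made of proper round tubes, the face of $U$ having codimension $|U|$ in $\KG$. \qed
\end{cor}

\subsection{}

It remains to recognize curves as tubes, which we do for the three surfaces at once.

\begin{proof}[Proof of Theorem~\ref{t:yes}]
Choose a \emph{root}: one marked point in case (1), the puncture in case (2), and the unmarked circle in case (3). The marked points divide their circle into $m$ closed \emph{gaps}. Let the nodes of $G$ be the gaps that miss the root, two being adjacent when they meet. Then $G$ is a path with $m-2$ nodes in case (1), and otherwise a cycle with $m$ nodes (a single node or edge when $m \leq 2$).

Call an arc joining the two circles of the annulus a \emph{spoke}. One of its ends slides freely around the unmarked circle, so a spoke is determined by the gap $i$ holding the other end. Match it with $\square_i$.

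Every other curve separates $\Sur$. Call the side away from the root its \emph{region}, and match the curve with the set of gaps contained in that region. The only nontrivial loop is the $1$-loop of the annulus, and it is matched with $V$. An arc with both ends on the unmarked circle is trivial. The region of any remaining arc is a disk containing $k$ consecutive marked points and the $k-1$ gaps between them. The arc is nontrivial for $2 \leq k \leq m-2$ in case (1), and for $2 \leq k \leq m$ otherwise, so we obtain exactly the proper round tubes. Each curve is recovered from its round tube as the frontier of a thin neighborhood of those gaps. Hence the curves correspond bijectively to all tubes in case (3), and to the proper round tubes in cases (1) and (2).

Two disjoint separating curves have nested or disjoint regions, since both regions miss the root. A spoke disjoint from a separating curve stays outside its region. So compatible curves give compatible tubes. Conversely, a tubing is drawn disjointly by taking slightly thicker neighborhoods for larger tubes and running the spokes radially from the midpoints of their gaps.

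The homeomorphisms of Section~\ref{s:moduli} preserve the root and each gap, so equivalent collections are equal. All weights are one, and $d$ is $m-3$, $m-1$ and $m$ in the three cases. By Theorem~\ref{t:faces} and Corollary~\ref{c:facet}, the moduli space is $\CG = H_m$ in case (3), and $\KG$ in cases (1) and (2).

To name the last two polytopes, number the gaps cyclically and write a proper round tube as $\{i+1, \ldots, j-1\}$. Send it to the diagonal $\{i,j\}$ of an $m$-gon in case (1), and to the diagonals $\{i,j\}$ and $\{i+m, j+m\}$ of a $2m$-gon in case (2), where they coincide if $j - i = m$. Two tubes are incompatible exactly when they can be written with $i < i' < j < j'$, that is, when their diagonals cross. So $\KG$ is $K_{m-1}$ in case (1) and $W_m$ in case (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
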